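\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Exact Lumps and Envelope Solitons on Spherical Liquid Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thin layer of ideal liquid covering a rigid spherical core is studied through the full Euler equations, with no assumption on the polar dependence of the flow. If the core attracts the liquid and the Bond number exceeds $1/3$, we prove that every sufficiently thin layer carries exact rotating waves localized in both angles. They converge to ground states of a Kadomtsev-Petviashvili equation in which the curvature acts as a harmonic trap. Near the critical speed these lumps become envelope solitons of a focusing nonlinear Schr\"odinger equation, with explicit coefficients and a Gaussian polar profile. We also prove that the attraction is needed: on a thin, purely capillary layer, small rotating waves cannot concentrate at a point.
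\end{abstract}

\maketitle

\section{Introduction}

A solitary wave keeps its shape through a balance between dispersion and nonlinearity. In a channel this balance is described by the Korteweg-de Vries (KdV) equation for long waves and by the nonlinear Schr\"odinger (NLS) equation for wave packets. On an open surface the wave must also resist spreading sideways. The basic examples are the lumps of the Kadomtsev-Petviashvili equation with strong surface tension (KP-I) \cite{kp,lump,dbs}. Fully localized gravity-capillary waves over a flat bottom are now known to exist for the Euler equations themselves, both for strong \cite{gs,bgsw,gui,gw} and for weak \cite{bgw} surface tension.

Less is known on closed surfaces. Rotating capillary waves have been constructed on planar drops \cite{mw} and, by bifurcation from spherical harmonics, on three-dimensional drops \cite{bjl,bll}. The latter are small perturbations of linear modes, spread around the drop. For a Bose-Einstein condensate on a sphere, localized rotating waves were recently found numerically \cite{cuadra}.

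For a liquid layer around a rigid core, Ludu and Draayer derived a KdV model \cite{ld}, and Carstea and Ludu derived an NLS model for azimuthal envelope waves \cite{cl}. Both derivations are formal. In \cite{cl} the polar derivatives are neglected, the polar profile is left undetermined, and the NLS coefficients depend on the latitude. Its authors asked for a treatment of the polar direction and conjectured the existence of fully localized lumps, which they expected to be accessible only numerically.

In this paper we answer this question for small, steadily rotating waves, working with the exact equations. The answer depends on whether the core attracts the liquid. In section \ref{sec2} we include this force and derive, with error bounds, a KP-I equation with a harmonic trap. In section \ref{sec3} we prove that the Euler equations have lump solutions described by it (Theorem 1), and that near the critical speed these are explicit NLS envelope solitons (Theorem 2). In section \ref{sec4} we prove that without the attraction, which is the model of \cite{cl}, small rotating waves cannot localize (Theorem 3). The last sections discuss the results and compare them with earlier work.

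\section{General Derivation of the Equatorial KP Equation}
\label{sec2}

The liquid is ideal, with density $\rho$ and surface tension $\sigma$, and its flow has a potential $\Phi$. At rest it has outer radius $R_0$ and volume $4\pi R_0^2h$, so $h$ is its depth up to a relative correction $O(h/R_0)$. The core exerts a Newtonian attraction, with acceleration $g$ at radius $R_0$. We measure lengths in units of $h$ and velocities in units of $\sqrt{gh}$, and put
$$
R=\frac{R_0}{h},\qquad \beta=\frac{\sigma}{\rho gh^2},\qquad U=R-\frac{R^2}{r}.
$$
A wave rotating with angular velocity $\Omega=c/R$ depends on the azimuth and time only through $\phi-\Omega t$, which we again call $\phi$. It satisfies
\begin{equation}\label{euler}
\begin{aligned}
&\Delta_3\Phi=0 &&\text{in the liquid},\\
&\partial_n\Phi=\Omega\,(\bm e_3\times\bm x)\cdot\bm n &&\text{on the core and on the free surface }\Sigma,\\
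&\tfrac12|\nabla_3\Phi|^2-\Omega\Phi_\phi+U+\beta H=\text{const} &&\text{on }\Sigma,
\end{aligned}
\end{equation}
where $H$ is the sum of the principal curvatures. These are the equations for critical points, at fixed volume, of the energy minus $\Omega$ times the angular momentum \cite{luke}.

Let $\mathbb S$ be the sphere of radius $R$, with area element $dA$, gradient $\nabla$ and Laplacian $\Delta$. Let $K=R^{-1}\partial_\phi$, so that $|K|=\sin\theta$. We use the radial variable $z=(r^3-R^3)/3R^2$ and write $\varrho=r/R=(1+3z/R)^{1/3}$. The volume element is $dz\,dA$, the liquid fills $-1<z<\zeta$, and the volume constraint is $\int\zeta\,dA=0$.

The substitution $z=-1+s(1+\zeta)$ maps the liquid onto $M=\mathbb S\times(0,1)$. Call $\Psi$ the transformed potential and put $D=(\nabla,\partial_s)$. The functional becomes
\begin{equation}\label{lag}
\mathcal L(\zeta,\Psi)=V(\zeta)+\int_M\Bigl(\tfrac12D\Psi\cdot\mathsf AD\Psi-cF(\zeta)\cdot D\Psi\Bigr),
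\qquad F(\zeta)=(\zeta K,\,-sK\cdot\nabla\zeta),
\end{equation}
where
\begin{gather*}
D\Psi\cdot\mathsf AD\Psi=\frac{1+\zeta}{\varrho^2}\Bigl|\nabla\Psi-\frac{s\Psi_s\nabla\zeta}{1+\zeta}\Bigr|^2+\frac{\varrho^4\Psi_s^2}{1+\zeta},\\
V(\zeta)=\int_{\mathbb S}\Bigl[\beta\Bigl(\varrho^2\sqrt{1+\varrho^{-6}|\nabla\zeta|^2}-1-\frac{2\zeta}{R}\Bigr)+\int_0^\zeta U\,dz\Bigr]dA .
\end{gather*}
In the surface term $\varrho$ is taken at $z=\zeta$.

Below, $\|\cdot\|$ and $\|\cdot\|_4$ are the $L^2$ and $L^4$ norms. We write $\lesssim$ for an inequality up to a constant independent of the small parameter, and $\asymp$ for a two-sided one. For large $R$, both $\mathbb S$ and $M$ are covered with bounded overlap by unit patches of uniformly bounded geometry. Summing over patches shows that the following standard facts hold with constants independent of $R$. The spaces $H^2(\mathbb S)$ and $H^2(M)$ are algebras, and
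\begin{equation}\label{gn}
\|f\|_\infty\lesssim\|f\|^{1/2}\|f\|_{H^2}^{1/2}\ \ \text{on }\mathbb S,\qquad
\|f\|_4\lesssim\|f\|^{5/8}\|f\|_{H^2}^{3/8}\ \ \text{on }M .
\end{equation}
Moreover, the $L^2(M)$-orthogonal projection $P$ onto gradients is bounded on $H^2(M)$. This follows from the local estimates for the Neumann problem, applied after subtracting the mean of the potential on each patch.

Stationarity in $\Psi$ gives $\Psi=c\psi$, where
\begin{equation}\label{psi}
D\psi=PF(\zeta)-P(\mathsf A-1)D\psi .
\end{equation}
For small $\|\zeta\|_{H^3}+1/R$ this is solved in $H^2(M)$ by a Neumann series. It remains to find critical points of $J(\zeta)=\mathcal L(\zeta,c\psi)$ among functions of mean zero. We have
\begin{equation}\label{jprime}
J'(\zeta)[v]=V'(\zeta)[v]+c^2\int_M\Bigl(\tfrac12D\psi\cdot\mathsf A'[v]D\psi-F(v)\cdot D\psi\Bigr).
\end{equation}
By Eq. (\ref{psi}) this can be split as $J'(\zeta)=L\zeta+\mathcal R(\zeta)$, with
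\begin{align}
\langle L\zeta,v\rangle&=\int_{\mathbb S}(\zeta v+\beta\nabla\zeta\cdot\nabla v)-c^2\int_MPF(\zeta)\cdot PF(v),\nonumber\\
\langle\mathcal R(\zeta),v\rangle&=V_r'(\zeta)[v]+c^2\int_M\Bigl(\tfrac12D\psi\cdot\mathsf A'[v]D\psi+PF(v)\cdot(\mathsf A-1)D\psi\Bigr),\label{rem}
\end{align}
and $V_r=V-\frac12\int(\zeta^2+\beta|\nabla\zeta|^2)$.

After integration in $s$, Eq. (\ref{jprime}) has the form $\int(G_0v+G_1\cdot\nabla v)\,dA$. Here $G_0,G_1\in H^2(\mathbb S)$ depend smoothly on $\zeta\in H^3$, with bounds uniform in $R$ for bounded $c$. They vanish at $\zeta=0$, and their linear parts reproduce $L$ up to $O(1/R)$. Hence $\mathcal R(0)=0$ and
\begin{equation}\label{lip}
\|\mathcal R(\zeta)-\mathcal R(\zeta')\|_{H^1}\lesssim\bigl(\|\zeta\|_{H^3}+\|\zeta'\|_{H^3}+1/R\bigr)\|\zeta-\zeta'\|_{H^3}.
\end{equation}

\subsection{Linear waves and the choice of scales}

Expand in orthonormal spherical harmonics $Y_{lm}$ on $\mathbb S$, with $l\ge1$, and put
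$$
\kappa^2=\frac{l(l+1)}{R^2},\qquad \tau=\frac{m^2}{l(l+1)} .
$$
The field $F$ is divergence free. Thus $PF(Y_{lm})$ is the gradient of the harmonic function $-(im/R)Y_{lm}\cosh(\kappa s)/(\kappa\sinh\kappa)$, and $L$ is diagonal:
$$
L_{lm}=1+\beta\kappa^2-c^2\tau\kappa\coth\kappa .
$$
From now on $b=\beta-1/3>0$ is fixed, and
\begin{equation}\label{scales}
\varepsilon=\Bigl(\frac{b}{R^2}\Bigr)^{1/6}\to0,\qquad c^2=1+\lambda\varepsilon^2 .
\end{equation}
The constant $\lambda$ is also fixed and satisfies
$$
\lambda<\lambda_*=\min_{k>0}\Bigl(k^2+\frac1k\Bigr)=3k_*^2,\qquad k_*=2^{-1/3}.
$$

Put $L^0_{lm}=b\kappa^2+1-\tau-\lambda\varepsilon^2$. Since $|m|\le l$,
$$
b\kappa^2+1-\tau\ge\varepsilon^6l^2+\frac1{l+1}\ge(\lambda_*-o(1))\,\varepsilon^2 .
$$
Moreover,
$$
L_{lm}-L^0_{lm}=(1-\tau)\frac{\kappa^2}{3}+\tau\Bigl(1+\frac{\kappa^2}{3}-\kappa\coth\kappa\Bigr)+\lambda\varepsilon^2(1-\tau\kappa\coth\kappa).
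$$
We have $0\le1+\kappa^2/3-\kappa\coth\kappa\le\min(\kappa^2/3,\kappa^4/45)$, and the last term is $O(\varepsilon^2)(1-\tau+\kappa^2)$. Therefore, for small $\varepsilon$,
\begin{equation}\label{equiv}
L_{lm}\asymp L^0_{lm}\asymp E_{lm}:=\varepsilon^2+\kappa^2+1-\tau,\qquad
|L_{lm}-L^0_{lm}|\lesssim(\varepsilon^2+\kappa^2)E_{lm}.
\end{equation}

We write $\|v\|_E^2=\sum E_{lm}|v_{lm}|^2$. The gradient part of the vector field $vK$ on $\mathbb S$ has squared norm $\sum\tau|v_{lm}|^2$, so
\begin{equation}\label{local}
\sum(1-\tau)|v_{lm}|^2=\min_w\int_{\mathbb S}\bigl[(1-|K|^2)v^2+|vK-\nabla w|^2\bigr]dA .
\end{equation}
Also $\|F(v)-PF(v)\|^2=\|F(v)\|^2-\|PF(v)\|^2\le\sum(1+\kappa^2/3-\tau)|v_{lm}|^2$. These two relations give
\begin{equation}\label{plane}
\|PF(v)-(vK,0)\|+\|(1-|K|^2)^{1/2}v\|\lesssim\|v\|_E .
\end{equation}

Let $\Pi$ be the projection onto the modes with $\kappa\le1$, and let $\mathcal H$ be the finite-dimensional space of real functions of mean zero in its range. For $v\in\mathcal H$, the identity $\sum_m|Y_{lm}|^2=(2l+1)/4\pi R^2$ and the Cauchy-Schwarz inequality give $\|v\|_\infty\lesssim|\ln\varepsilon|^{1/2}\|v\|_E$. Also $\|\nabla v\|_\infty\lesssim\|\nabla v\|_{H^2}\lesssim\|\nabla v\|$. Thus
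\begin{equation}\label{bern}
\|v\|_{W^{1,\infty}}\lesssim\varepsilon^{-1/4}\|v\|_E,\qquad\|v\|_{H^3}\lesssim\varepsilon^{-1}\|v\|_E,\qquad v\in\mathcal H .
\end{equation}

\subsection{Elimination of the short waves}

We adapt the variational reduction of \cite{bgw,eg}. Take $\zeta_1\in\mathcal H$ with $\|\zeta_1\|_E\lesssim\varepsilon^{3/2}$, so that $\|\zeta_1\|_{H^3}\lesssim\varepsilon^{1/2}$. On the modes with $\kappa>1$ the operator $L^{-1}$ maps $H^1$ to $H^3$ with a uniform bound. By Eq. (\ref{lip}) and the contraction principle, the equation
$$
L\zeta_2+(1-\Pi)\mathcal R(\zeta_1+\zeta_2)=0,\qquad \Pi\zeta_2=0,
$$
has a unique solution in the $H^3$ ball of radius $\varepsilon^{1/2}$. It depends smoothly on $\zeta_1$ and satisfies $\|\zeta_2\|_{H^3}\lesssim\varepsilon$.

We need better bounds in weaker norms. Put
$$
\zeta=\zeta_1+\zeta_2,\qquad\alpha=\|\zeta\|_{W^{1,\infty}}+1/R,\qquad W=D\psi-(\zeta K,0).
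$$
Then $\|D\psi\|_{H^2}+\|W\|_{H^2}\lesssim\varepsilon^{1/2}$, and pointwise $|\mathsf A-1|\lesssim\alpha$ and $|\mathsf A'[v]|\lesssim|v|+|\nabla v|$. Also $|V_r'[v]|\lesssim(\alpha^2+1/R)\|\zeta\|_{H^1}\|v\|_{H^1}$. Equations (\ref{psi}) and (\ref{plane}) give the first of the bounds below. The second follows by testing the equation for $\zeta_2$ with $\zeta_2$ and using Eqs. (\ref{rem}) and (\ref{gn}):
$$
\|W\|\lesssim\|\zeta\|_E+\alpha\varepsilon^{1/2},\qquad
\|\zeta_2\|_{H^1}\lesssim\alpha\varepsilon^{1/2}+\|D\psi\|_4^2\lesssim\alpha\varepsilon^{1/2}+\varepsilon^{3/8}\|W\|^{5/4}.
$$
Initially we know that $\alpha\lesssim\varepsilon$ and $\|\zeta\|_E\lesssim\varepsilon$. This yields $\|W\|\lesssim\varepsilon$ and $\|\zeta_2\|_{H^1}\lesssim\varepsilon^{3/2}$. Equation (\ref{gn}) then gives $\|\zeta_2\|_{W^{1,\infty}}\lesssim\varepsilon^{5/4}$. A second use of the two bounds leads to
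\begin{equation}\label{sizes}
\alpha\lesssim\varepsilon^{5/4},\qquad\|\zeta\|_E+\|W\|\lesssim\varepsilon^{3/2},\qquad\|\zeta_2\|_{H^1}\lesssim\varepsilon^{7/4}.
\end{equation}

We now evaluate Eq. (\ref{rem}) for $v\in\mathcal H$ with $\|v\|_E=1$. The term $V_r'[v]$ is $O(\varepsilon^2)$. In the two integrals we replace $D\psi$ by $(\zeta K,0)$ and $PF(v)$ by $(vK,0)$. By Eqs. (\ref{plane}), (\ref{bern}) and (\ref{sizes}), the error is at most a constant times
$$
\alpha\|W\|\,\|v\|_{H^1}+\|W\|^2\|v\|_{W^{1,\infty}}+\alpha\|D\psi\|\lesssim\varepsilon^{7/4}.
$$
Only the horizontal block $\varrho^{-2}(1+\zeta)$ of $\mathsf A$ then contributes, and it gives $\frac32c^2\int|K|^2\zeta^2v+O(\varepsilon^{5/2})$. Replacing $c^2|K|^2$ by $1$ costs $O(\varepsilon^{11/4})$, by Eq. (\ref{plane}). Replacing $\zeta$ by $\zeta_1$ costs $O(\varepsilon^2)$. We obtain
\begin{equation}\label{reduced}
J'(\zeta_1+\zeta_2)[v]=\langle L\zeta_1,v\rangle+\frac32\int_{\mathbb S}\zeta_1^2v\,dA+O(\varepsilon^{7/4})\|v\|_E .
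\end{equation}
The left side is the derivative of the reduced functional $\zeta_1\mapsto J(\zeta_1+\zeta_2(\zeta_1))$, because $J'$ vanishes on the modes with $\kappa>1$. For the same reason, critical points of the reduced functional are critical points of $J$.

\subsection{Stretched variables}

Let $y=\ln\cot(\theta/2)$ be the Mercator latitude, and define
$$
X=\frac{\phi}{\varepsilon^2},\quad Y=\frac y\varepsilon,\quad\omega=\operatorname{sech}^2\varepsilon Y,\quad
d\mu=\frac{\varepsilon^3}{b}\,dA=\omega\,dX\,dY,\quad\zeta_1=-\frac23\varepsilon^2u .
$$
Put $Q(u)=\varepsilon^{-2}\int uLu\,d\mu$, so that $\|\zeta_1\|_E^2\asymp\varepsilon^3Q(u)$. By Eq. (\ref{reduced}) and its integral along rays, the reduced functional divided by $4b\varepsilon^3/9$ is
\begin{equation}\label{j}
\frac12Q(u)-\frac13\int u^3d\mu+r_\varepsilon(u),\qquad
|r_\varepsilon(u)|\lesssim\varepsilon^{1/4},\quad|r_\varepsilon'(u)[v]|\lesssim\varepsilon^{1/4}Q(v)^{1/2}.
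\end{equation}
The bounds hold uniformly on any fixed ball $Q(u)\le C$ in $\mathcal H$.

Let $Q^0$ be defined like $Q$, with $L^0$ in place of $L$. Since the Mercator map is conformal, Eq. (\ref{local}) with $w$ rescaled by $R\varepsilon^2$ gives the exact formula
\begin{equation}\label{q0}
Q^0(u)=\min_w\iint\Bigl[u_X^2+\varepsilon^2u_Y^2+\frac{(\omega u-w_X)^2}{\varepsilon^2}+w_Y^2+\Bigl(\frac{\tanh^2\varepsilon Y}{\varepsilon^2}-\lambda\Bigr)\omega u^2\Bigr]dX\,dY .
\end{equation}
The integral is over the cylinder on which $X$ has period $2\pi/\varepsilon^2$. As $\varepsilon\to0$ the third term enforces $u=w_X$, and we are led to
$$
q(u)=\iint_{\mathbb R^2}\bigl[u_X^2+(\partial_X^{-1}u_Y)^2+(Y^2-\lambda)u^2\bigr]dX\,dY=\langle Tu,u\rangle .
$$
The limit equation $Tu=u^2$ is the steady KP-I equation with a harmonic trap,
\begin{equation}\label{kp}
\bigl(-u_{XX}+(Y^2-\lambda)u-u^2\bigr)_{XX}+u_{YY}=0 .
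\end{equation}

At wave number $k$ in $X$, the operator $T$ is a harmonic oscillator in $Y$. Its eigenvalues are $\Lambda_n(k)-\lambda$, where
$$
\Lambda_n(k)=k^2+\frac{2n+1}{|k|}\ge\lambda_*,\qquad n=0,1,2,\dots,
$$
and its lowest eigenfunction is $e^{-|k|Y^2/2}$. So $q$ is a Hilbert norm on the space $\mathcal X$ of real $u\in L^2$ with $u_X,\ Yu,\ \partial_X^{-1}u_Y\in L^2$.

Finite sums of Hermite modes with coefficients in $C_c^\infty(\mathbb R\setminus\{0\})$ are dense in $\mathcal X$, and they are $X$-derivatives of Schwartz functions. Cutting off these Schwartz functions, we see that the functions $f=\chi_X$ with $\chi\in C_c^\infty(\mathbb R^2)$ are dense too. We call them test functions.

\section{Localized Solutions}
\label{sec3}

\subsection{Passage to the limit}

Consider a sequence $u_\varepsilon\in\mathcal H$ with $Q(u_\varepsilon)\lesssim1$. By Eq. (\ref{equiv}), $\int u_\varepsilon^2d\mu$ and each nonnegative term of Eq. (\ref{q0}), taken at the minimizing $w$, are bounded. By Eq. (\ref{bern}), $\|u_\varepsilon\|_\infty\lesssim\varepsilon^{-3/4}$.

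Put $\tilde u=\omega u_\varepsilon$, with norms taken for $dX\,dY$. Let $k\in\varepsilon^2\mathbb Z$ and $p\in\mathbb R$ be the Fourier variables. The functions $\tilde u$, $\tilde u_X$ and $\varepsilon\tilde u_Y$ are bounded in $L^2$. Applying the Cauchy-Schwarz inequality to the Fourier transform of $\tilde u_Y=(\tilde u-w_X)_Y+(w_Y)_X$, we get
$$
\varepsilon^2\sum_k\int\Gamma\,|\hat{\tilde u}|^2dp\lesssim1,\qquad\Gamma=1+k^2+\varepsilon^2p^2+\frac{p^2}{k^2+\varepsilon^2p^2}.
$$
By the Hausdorff-Young and H\"older inequalities, a part of $\tilde u$ with frequencies in a set $B$ has $\|\cdot\|_4^4\lesssim\varepsilon^2\sum_k\int_B\Gamma^{-2}dp$. We estimate this quantity in two regions.

Where $\varepsilon|p|>|k|$ we have $\Gamma\ge\varepsilon^2p^2+1/(2\varepsilon^2)$, and there are at most $1+2|p|/\varepsilon$ values of $k$. This region contributes $O(\varepsilon)$.

Where $\varepsilon|p|\le|k|$ we have $\Gamma\ge1+k^2+p^2/(2k^2)$, so $\int\Gamma^{-2}dp\lesssim|k|(1+k^2)^{-3/2}$. This region contributes $O(1)$, and only $O(1/N)$ outside the box $|k|\le N$, $|p|\le N^3$.

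Let $\tilde u_N$ be the convolution of $\tilde u$ with a Schwartz function whose Fourier multiplier lies in $[0,1]$ and equals $1$ on this box. Then
\begin{equation}\label{l4}
\|\tilde u\|_4\lesssim1,\qquad\|\tilde u-\tilde u_N\|_4^4\lesssim N^{-1}+\varepsilon .
\end{equation}
The computation in the second region also gives $\|u\|_4^2\lesssim q(u)$ on $\mathcal X$. We draw three consequences.

(a) \emph{The cubic term is bounded.} On $|\varepsilon Y|>1$ the trap term gives $\int u_\varepsilon^2d\mu\lesssim\varepsilon^2$, hence $\int|u_\varepsilon|^3d\mu\lesssim\varepsilon^{5/4}$ there. Elsewhere $\omega\asymp1$. Therefore
$$
\int|u_\varepsilon|^3d\mu\lesssim\iint|\tilde u|^3+\varepsilon^{5/4}\lesssim1 .
$$

(b) \emph{Weak limits are consistent.} For fixed $N$, the functions $\tilde u_N$ are bounded in $C^1$. By Eq. (\ref{l4}), a subsequence of $u_\varepsilon$ converges in $L^2_{\rm loc}(\mathbb R^2)$ to some $u$. Along it, $w_Y$ converges weakly to some $v\in L^2$, and $v_X=u_Y$ because $\tilde u-w_X\to0$. Hence $u\in\mathcal X$.

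For a test function $f=\chi_X$, the function $f/\omega$ has mean zero on the sphere, and we put $f_\varepsilon=\Pi(f/\omega)\in\mathcal H$. Then, for the associated bilinear forms,
\begin{equation}\label{cons}
Q(u_\varepsilon,f_\varepsilon)\to q(u,f),\qquad\int u_\varepsilon^2f_\varepsilon\,d\mu\to\iint u^2f .
\end{equation}
To see this, note that $\Delta=\varepsilon^2(b\omega)^{-1}(\partial_X^2+\varepsilon^2\partial_Y^2)$. Thus $\Delta(f/\omega)$ and $f_\varepsilon-f/\omega$ are $O(\varepsilon^2)$ in $L^2(d\mu)$. Together with the bound on $\|u_\varepsilon\|_\infty$, this gives the second limit. By Eq. (\ref{equiv}) it also gives
$$
Q(u_\varepsilon,f_\varepsilon)=Q^0(u_\varepsilon,f_\varepsilon)+O(\varepsilon)=Q^0(u_\varepsilon,f/\omega)+O(\varepsilon).
$$
In the bilinear version of Eq. (\ref{q0}) we use the minimizing $w$ for $u_\varepsilon$. By minimality, the potential paired with $f/\omega$ is then arbitrary, and we choose $\chi$. The third term vanishes, and the others converge to $q(u,f)$.

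Taking $w=\chi$ in Eq. (\ref{q0}) shows that $Q(f_\varepsilon)\lesssim1$. So Eq. (\ref{cons}) applies to $u_\varepsilon=f_\varepsilon$, and gives $Q(f_\varepsilon)\to q(f)$ and $\int f_\varepsilon^3d\mu\to\iint f^3$. Finally, from $Q(u_\varepsilon)\ge2Q(u_\varepsilon,f_\varepsilon)-Q(f_\varepsilon)$ and density we obtain
\begin{equation}\label{lsc}
\liminf Q(u_\varepsilon)\ge q(u).
\end{equation}

(c) \emph{If $\int u_\varepsilon^3d\mu\gtrsim1$, then $u\ne0$ after suitable rotations about the axis.} This is a nonvanishing argument in the manner of Lions \cite{lions}. By (a),
$$
1\lesssim\iint|\tilde u|^3\le\|\tilde u\|^2\|\tilde u_N\|_\infty+\|\tilde u\|\,\|\tilde u\|_4\|\tilde u-\tilde u_N\|_4 .
$$
For a large fixed $N$ it follows that $\|\tilde u_N\|_\infty\gtrsim1$. Since the convolution kernel decays rapidly, $\iint\tilde u^2\gtrsim1$ on some unit square. The trap term in Eq. (\ref{q0}) keeps this square at bounded $Y$, and a rotation brings it to $X=0$.

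\subsection{Lumps}

Define
$$
S=\sup_{u\in\mathcal X,\ q(u)=1}\iint u^3,\qquad S_\varepsilon=\max_{u\in\mathcal H,\ Q(u)=1}\int u^3d\mu .
$$
We have $0<S<\infty$. By (a), $S_\varepsilon\lesssim1$. By (b) and the density of test functions, $\liminf S_\varepsilon\ge S$. A nonzero solution $u\in\mathcal X$ of Eq. (\ref{kp}) satisfies $q(u)=\iint u^3\le Sq(u)^{3/2}$, hence $q(u)\ge S^{-2}$. We call it a \emph{ground state} if $q(u)=S^{-2}$.

Let $\Theta$ be a smooth cutoff, equal to $1$ on $[0,2S^{-2}]$ and to $0$ beyond $3S^{-2}$. On all of $\mathcal H$ consider
$$
j(u)=\frac12Q(u)-\frac13\int u^3d\mu+\Theta(Q(u))\,r_\varepsilon(u).
$$
By Eq. (\ref{j}), the last term and its derivative are $O(\varepsilon^{1/4})$. Therefore
\begin{equation}\label{ps}
j(u)-\tfrac13j'(u)[u]=\tfrac16Q(u)+O(\varepsilon^{1/4}).
\end{equation}
So Palais-Smale sequences are bounded, and they have convergent subsequences because $\dim\mathcal H<\infty$.

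We have $j(0)=0$, and $j\ge\frac16S_\varepsilon^{-2}-o(1)$ on the sphere $Q=S_\varepsilon^{-2}$. On the ray through a maximizer for $S_\varepsilon$, we have $j\le\frac16S_\varepsilon^{-2}+o(1)$ and $j\to-\infty$. The mountain pass theorem \cite{ar} therefore gives a critical point $u_\varepsilon$ at the level $\frac16S_\varepsilon^{-2}+o(1)$. By Eq. (\ref{ps}) and $j'(u_\varepsilon)[u_\varepsilon]=0$,
$$
Q(u_\varepsilon)=S_\varepsilon^{-2}+o(1)\le S^{-2}+o(1),\qquad\int u_\varepsilon^3d\mu=Q(u_\varepsilon)+o(1)\gtrsim1 .
$$

The cutoff thus equals $1$ near $u_\varepsilon$, and $\zeta=-\frac23\varepsilon^2u_\varepsilon+\zeta_2$ gives an exact solution of Eq. (\ref{euler}). This solution is smooth. Indeed $\zeta\in H^3\subset C^{1,1/2}$, so $\Phi\in C^{1,1/2}$ up to the boundary by the Schauder estimates. The Bernoulli condition then gives $H\in C^{1/2}$, hence $\zeta\in C^{2,1/2}$, and the argument can be repeated.

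By (b) and (c), along a subsequence and after rotations, $u_\varepsilon$ has a limit $u\ne0$. Passing to the limit in $j'(u_\varepsilon)[f_\varepsilon]=0$ shows that $u$ solves Eq. (\ref{kp}). Equation (\ref{lsc}) then gives
$$
S^{-2}\le q(u)\le\liminf Q(u_\varepsilon)\le\limsup Q(u_\varepsilon)\le S^{-2}.
$$
So $u$ is a ground state, and $Q(u_\varepsilon-f_\varepsilon)\to q(u-f)$ for every test function $f$. Choosing $f$ close to $u$, we conclude that $u_\varepsilon-u\to0$ in $L^2(d\mu)$.

By Eq. (\ref{sizes}), the norms $\|\zeta_2\|$, $\|\nabla\zeta\|$ and $\|D\Psi-(\zeta K,0)\|$ are $O(\varepsilon^{3/2})$, while $\|\zeta\|\asymp\varepsilon^{1/2}$. Hence the quantity
$$
\mathcal E=\int_M\bigl(|\nabla\zeta|^2+|D\Psi|^2\bigr),
$$
which measures the capillary and kinetic energy, is asymptotically distributed over the sphere like $\zeta^2$. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\beta>1/3$ and $\lambda<\lambda_*=3\cdot2^{-2/3}$, and let $\varepsilon$ and $c$ be given by Eq. (\ref{scales}). For all sufficiently large $R$, the Euler equations (\ref{euler}) have a smooth rotating wave of the prescribed volume, with $\|\zeta\|\asymp\varepsilon^{1/2}$ and $\|\zeta\|_{W^{1,\infty}}\lesssim\varepsilon^{5/4}$. Every sequence $R\to\infty$ has a subsequence along which, after rotations about the axis,
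\begin{equation}\label{thm1}
\Bigl\|\zeta+\frac23\varepsilon^2u\Bigl(\frac{\phi}{\varepsilon^2},\frac{y}{\varepsilon}\Bigr)\Bigr\|=o(\|\zeta\|),\qquad-\pi<\phi<\pi,
\end{equation}
for some ground state $u$ of Eq. (\ref{kp}). In particular, for every $\eta>0$ there is $N$ such that, for all large $R$ and after a rotation, a fraction at least $1-\eta$ of both $\int\zeta^2$ and $\mathcal E$ lies in the patch $|\phi|\le N\varepsilon^2$, $|\theta-\pi/2|\le N\varepsilon$.}

\subsection{Bright envelope soliton}

We now find the ground states for $\lambda=\lambda_*-\delta^2$ with $\delta\to0$. Constants in this subsection are independent of $\delta$.

Write $u=u_c+u_r$, where the carrier $u_c$ is the component with $n=0$ and $\bigl||k|-k_*\bigr|<k_*/4$. On the complement $\Lambda_n-\lambda\asymp\Lambda_n$, so $T^{-1}$ is bounded there and $\|u_r\|^2+\|u_r\|_4^2\lesssim q(u_r)$. We parametrize the carrier by an envelope $A(\xi)$, with $\xi=\delta X$:
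$$
u_c=\delta\,a(\delta X,Y)e^{ik_*X}+{\rm c.c.},\qquad\hat a(\nu,Y)=\hat A(\nu)\,e^{-(k_*+\delta\nu)Y^2/2},
$$
where $\hat A$ is supported in $|\delta\nu|<k_*/4$. Then $q(u_c)=\delta^3\mathcal P_\delta(A)$, with
$$
\mathcal P_\delta(A)=2\int\sqrt{\frac{\pi}{k_*+\delta\nu}}\Bigl[1+\frac{\Lambda_0(k_*+\delta\nu)-\lambda_*}{\delta^2}\Bigr]|\hat A|^2d\nu\asymp\|A\|_{H^1}^2 .
$$
Since $\Lambda_0''(k_*)=6$, the weight converges pointwise to that of
$$
\mathcal P_0(A)=2\sqrt{\pi/k_*}\int\bigl(3|A'|^2+|A|^2\bigr)d\xi .
$$
If $q(u)=\delta^3e^2$, we therefore have
\begin{equation}\label{nsizes}
\|u_c\|_\infty\lesssim\delta e,\qquad\|u_c\|\lesssim\delta^{1/2}e,\qquad\|u_r\|+\|u_r\|_4\lesssim\delta^{3/2}e .
\end{equation}

The frequencies of $u_c^2$ satisfy $|k|<k_*/2$ or $3k_*/2<|k|<5k_*/2$. So $u_c^2$ lies in the complement, and $\iint u_c^3=0$. Let $G=e^{-k_*Y^2/2}$ and suppose that $\|A\|_{H^1}\lesssim1$. Then $a=AG+O(\delta)$ in $L^2(d\xi\,dY)$, and
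$$
u_c^2=\delta^2G^2\bigl(A^2e^{2ik_*X}+{\rm c.c.}+2|A|^2\bigr)+O_{L^2}(\delta^{5/2}).
$$

The function $G^2$ is exactly the lowest oscillator mode at wave number $2k_*$, and $\Lambda_0(2k_*)-\lambda_*=1/k_*$. Since $A^2$ is bounded in $H^1$, the operator $T$ acts on the second harmonic as multiplication by $1/k_*$, up to $O_{L^2}(\delta^{5/2})$. For $|k|<k_*/2$ we have $\Lambda_n-\lambda\ge1/(4|k|)$. Since $|A|^2$ is bounded in $H^1$, the operator $T^{-1}$ maps the mean term to $O_{L^2}(\delta^{5/2})$. Thus
\begin{equation}\label{second}
T^{-1}u_c^2=k_*\delta^2G^2\bigl(A^2e^{2ik_*X}+{\rm c.c.}\bigr)+O_{L^2}(\delta^{5/2}),\qquad
\langle u_c^2,T^{-1}u_c^2\rangle=\delta^3\mathcal N(A)+O(\delta^4),
\end{equation}
where $\mathcal N(A)=\gamma\sqrt{\pi/k_*}\int|A|^4d\xi$ and $\gamma=\sqrt2\,k_*=2^{1/6}$.

The critical points of $\mathcal P_0-\mathcal N$ solve the stationary focusing NLS equation
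\begin{equation}\label{nls}
3A''-A+2^{1/6}|A|^2A=0 .
\end{equation}
Up to translations and a phase, its only nonzero $H^1$ solution is $A_*=2^{5/12}\operatorname{sech}(\xi/\sqrt3)$. It satisfies $\mathcal P_0(A_*)=2\mathcal N(A_*)$.

Build $u_c$ from the frequency truncation of $A_*$, and take the trial function $u_c+T^{-1}u_c^2$. By Eqs. (\ref{nsizes}) and (\ref{second}), its form $q$ and its cubic integral both equal $3\delta^3\mathcal N(A_*)+o(\delta^3)$. Therefore
\begin{equation}\label{upper}
S^{-2}\le\tfrac32\delta^3\mathcal P_0(A_*)+o(\delta^3).
\end{equation}

Now let $u$ be a ground state. Equation (\ref{upper}) gives $e\lesssim1$. Equation (\ref{nsizes}) gives $\delta^3e^2=\iint u^3\lesssim\delta^3e^3$, so $e\gtrsim1$. Projecting $Tu=u^2$ onto the complement, we find $u_r=T^{-1}u_c^2+O_{L^2}(\delta^{5/2})$. Testing the equation with $u_r$ and with $u_c$ then gives
\begin{equation}\label{split}
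q(u_r)=\delta^3\mathcal N(A)+O(\delta^4),\qquad q(u_c)=2\delta^3\mathcal N(A)+O(\delta^4).
\end{equation}
Hence $\mathcal N(A)\gtrsim1$, and so $\|A\|_\infty\gtrsim1$. After translations, a subsequence of the envelopes converges weakly in $H^1$, and locally uniformly, to some $A_0\ne0$.

Next we test $Tu=u^2$ with a carrier whose envelope $B$ has $\hat B\in C_c^\infty$. The term $u_c^2$ does not contribute, and the term $u_r^2$ contributes $O(\delta^4)$. The term $2u_cu_r$ is given by Eq. (\ref{second}). Dividing by $2\delta^3\sqrt{\pi/k_*}$ and passing to the limit, we find
$$
{\rm Re}\int\bigl(3A_0'\bar B'+A_0\bar B\bigr)d\xi=\gamma\,{\rm Re}\int|A_0|^2A_0\bar B\,d\xi .
$$
So $A_0$ solves Eq. (\ref{nls}).

By Eqs. (\ref{upper}) and (\ref{split}), $\limsup\mathcal P_\delta(A)\le\mathcal P_0(A_*)=\mathcal P_0(A_0)$. The functions $\hat A$ multiplied by the square root of the weight thus converge weakly in $L^2$ with no loss of norm, and hence strongly. It follows that $A\to A_0$ in $L^2$. Finally, $u_r$ is negligible by Eq. (\ref{nsizes}), and the phase of $A_0$ can be removed by a bounded translation in $X$. This proves the following.

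\medskip\noindent\textbf{Theorem 2.} \emph{As $\delta=\sqrt{\lambda_*-\lambda}\to0$, every ground state of Eq. (\ref{kp}) satisfies, after a translation in $X$,
$$
\bigl\|u-2^{17/12}\delta\operatorname{sech}(\delta X/\sqrt3)\cos(k_*X)\,e^{-k_*Y^2/2}\bigr\|=o(\|u\|).
$$
Consequently, for every $\eta>0$, if $\delta$ is small enough and then $R$ is large enough, the Euler wave of Theorem 1 is, after a rotation, within relative $L^2$ distance $\eta$ of
\begin{equation}\label{explicit}
-\frac{2^{29/12}}{3}\,\varepsilon^2\delta\,\operatorname{sech}\Bigl(\frac{\delta\phi}{\sqrt3\,\varepsilon^2}\Bigr)\cos(l_*\phi)\,e^{-l_*y^2/2},\qquad l_*=\Bigl(\frac{R^2}{2b}\Bigr)^{1/3}.
\end{equation}}

\section{The Purely Capillary Layer}
\label{sec4}

We now remove the attraction, setting $U=0$, and choose the unit of time so that $\beta=1$. The speed $c$ is arbitrary. We use an identity of Pohozaev type \cite{poh}.

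Suppose that there is a sequence of smooth solutions $\zeta\neq0$ with $\alpha=\|\zeta\|_{W^{1,\infty}}+1/R\to0$. Suppose also that the density of $\mathcal E$, normalized to total mass one and regarded as a measure on the unit sphere, converges to a point mass. We normalize $\Psi$ to have mean zero.

Let $\bar\Psi$ be the average of $\Psi$ over $s$. On the unit sphere, $\zeta/\sqrt{\mathcal E}$ and $\bar\Psi/\sqrt{\mathcal E}$ have mean zero and bounded Dirichlet integrals. Their gradients concentrate at a point, and so converge weakly to zero. By Rellich's theorem and $\|\Psi-\bar\Psi\|\le\|\Psi_s\|$,
\begin{equation}\label{rellich}
\bigl(\|\zeta\|^2+\|\Psi\|^2\bigr)/R^2=o(\mathcal E).
\end{equation}

The solutions are critical points of
$$
\int_M\bigl(\mathsf e-cF\cdot D\Psi-B\zeta\bigr),
$$
where $B$ is the multiplier of the volume constraint and $\mathsf e$ is the sum of the surface and kinetic densities in Eq. (\ref{lag}). Put $\mathsf e_0=|\nabla\zeta|^2+|D\Psi|^2$. Then
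\begin{gather*}
\mathsf e=\tfrac12\mathsf e_0+O(\alpha\mathsf e_0+\zeta^2/R^2),\qquad\partial_\zeta\mathsf e=O(\mathsf e_0+|\zeta|/R^2),\\
\partial_{\nabla\zeta}\mathsf e=\nabla\zeta+O(\alpha|\nabla\zeta|+|D\Psi|^2),\qquad\partial_{\nabla\Psi}\mathsf e=\nabla\Psi+O(\alpha|D\Psi|).
\end{gather*}
Varying $\zeta$ by a constant gives $|B|R^2\lesssim\mathcal E+\|\zeta\|/R$. By Eq. (\ref{rellich}), $|B|\int|\zeta|=o(\mathcal E)$.

Varying $\zeta$ by $\zeta$ and $\Psi$ by $\Psi$ gives
$$
\|\nabla\zeta\|^2+o(\mathcal E)=c\int_MF\cdot D\Psi=\|D\Psi\|^2+o(\mathcal E).
$$
By Eq. (\ref{psi}), $D\Psi=cPF+O_{L^2}(\alpha\|D\Psi\|)$. In each mode of $PF$ the vertical component has a smaller norm than the horizontal one, because $\sinh\kappa s\le\cosh\kappa s$. Therefore
\begin{equation}\label{quarter}
\|\nabla\Psi\|^2\ge\bigl(\tfrac14-o(1)\bigr)\mathcal E .
\end{equation}

Next we vary $\zeta$ and $\Psi$ by their derivatives along the vector field
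$$
Z=a_1(\phi)\,\partial_\phi+a_2(\theta)\,\partial_\theta .
$$
If the concentration point is not a pole, we take $a_1$ smooth and periodic, and $a_2$ smooth with compact support in $(0,\pi)$, such that $a_1=a_2=0$ and $a_1'=a_2'=1$ at the point. If it is the north or south pole, we take $a_1=0$ and $a_2=\pm\sin\theta$ respectively.

In both cases $Z$ is Lipschitz, and $\nabla Z$ is bounded independently of $R$. At the concentration point $\nabla Z$ is continuous and equals the identity. The function $d=(a_2\sin\theta)'/\sin\theta$ is smooth, and its value $d_0$ at the point is $1$ or $2$. Furthermore,
$$
[K,Z]=a_1'K,\qquad\operatorname{div}Z=a_1'+d,\qquad K\cdot\nabla d=0 .
$$

The variation of $F\cdot D\Psi$ is $Z(F\cdot D\Psi)+a_1'F\cdot D\Psi$. After integration by parts, the term $-c\int F\cdot D\Psi$ thus has variation $c\int d\,F\cdot D\Psi$. Test the equation for $\Psi$ with $d\Psi$. Since $F\cdot Dd=0$, we get
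$$
c\int_Md\,F\cdot D\Psi=\int_M\bigl(d\,D\Psi\cdot\mathsf AD\Psi+\Psi\,Dd\cdot\mathsf AD\Psi\bigr)=\int_Md\,|D\Psi|^2+o(\mathcal E).
$$
The last step uses $|Dd|\lesssim1/R$ and Eq. (\ref{rellich}). Adding the variations of the other two terms, we arrive at an identity that no longer contains $c$:
$$
\int_M\Bigl(\nabla\zeta\cdot(\nabla Z)\nabla\zeta+\nabla\Psi\cdot(\nabla Z)\nabla\Psi-\tfrac12\mathsf e_0\operatorname{div}Z+d\,|D\Psi|^2\Bigr)=o(\mathcal E).
$$
By concentration, the coefficients can be replaced by their values at the point. The result is
$$
\|\nabla\Psi\|^2+(d_0-1)\|D\Psi\|^2=o(\mathcal E),
$$
which contradicts Eq. (\ref{quarter}). No such sequence exists, and we obtain the following.

\medskip\noindent\textbf{Theorem 3.} \emph{There is a universal constant $\delta_0>0$ with the following property. Consider any smooth solution $\zeta\neq0$ of Eq. (\ref{euler}) with $U=0$, with any angular velocity, and with $1/R+\|\zeta\|_{W^{1,\infty}}\le\delta_0$. Then a fraction at least $\delta_0$ of $\mathcal E$ lies outside every spherical cap of angular radius $\delta_0$.}

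\section{Discussion}

The trap in Eq. (\ref{kp}) has a kinematic origin. A rigidly rotating pattern moves with speed $c\sin\theta$, which is largest on the equator. The wave therefore concentrates there, where it comes closest to the linear wave speed. For fixed $\beta$ and $\lambda$, the profile in Eq. (\ref{thm1}) has azimuthal length of order $(R_0h^2)^{1/3}$, polar width of order $(R_0^2h)^{1/3}$, and amplitude of order $h(h/R_0)^{2/3}$. The Bond number may be arbitrarily large. Thus an attraction that is weak compared with capillarity is enough, provided $R_0/h$ is large.

The term $1/|k|$ in $\Lambda_0$ is the zero-point energy of the trap. It creates a minimum of the angular phase velocity at degree $l\simeq l_*$, although a flat layer with $\beta>1/3$ has no minimum at nonzero wave number. At such a minimum the phase and group velocities coincide, and an envelope soliton can be steady. This mechanism is familiar from flat layers with weak surface tension \cite{ik,akylas}. In the opposite limit $\lambda\to-\infty$, a rescaling of Eq. (\ref{kp}) makes the trap coefficient $|\lambda|^{-3}$, and one formally recovers the ordinary KP-I equation. We have not proved convergence in that limit.

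The estimates also give the mechanical properties of the lumps. The angular momentum is $\mathcal J=Rc\int F\cdot D\psi=R\|\zeta\|^2(1+o(1))$. The excitation energy is $\Omega\mathcal J+J(\zeta)=\Omega\mathcal J\,(1+O(\varepsilon^2))$. Since $\Omega$ equals $\sqrt{gh}/R_0$ to leading order in physical units, the energy is nearly proportional to the angular momentum, and not to its square as for a rigid rotor.

\section{Comparison with earlier results}

Compared with \cite{cl}, the waves obtained here solve the Euler equations exactly, and all polar derivatives are kept. The free polar factor of that work is replaced in Eq. (\ref{explicit}) by a definite Gaussian, and the envelope equation (\ref{nls}) has constant coefficients.

Our envelope equation is focusing, while that of \cite{cl} is defocusing. The regimes differ, since ours has an attracting core and a carrier at the minimum of the phase velocity. Without attraction, the long waves of a thin layer have squared frequencies proportional to $(l-1)l(l+1)(l+2)$. There is then no nondispersive long-wave range. The dispersion relation of \cite{cl}, proportional to $2k^2-k^4$ on the equator, has the opposite overall sign.

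The flat-bottom lumps of \cite{gs,bgsw,gui,gw} are modeled on the ordinary KP-I equation. On the sphere the curvature enters at leading order and changes both the limit equation and the critical speed. The rotating drops of \cite{bjl,bll} bifurcate from a fixed eigenspace, while the present waves superpose a growing number of harmonics and concentrate at a point. To our knowledge, Theorem 1 is the first proof of fully localized solitary waves for the Euler equations on a spherical layer. Theorem 3 is a spherical, small-amplitude counterpart of the nonexistence theorem for one-dimensional capillary solitary waves over a flat bottom \cite{iptt}.

The closest analogue of our picture is the study by Cuadra, Villois, Gasenzer and Proment of the Gross-Pitaevskii equation on a sphere \cite{cuadra}. They identified a critical angular velocity attained at a degree growing like $R^{2/3}$, and found numerically that solitary waves develop equatorial oscillations as it is approached. Theorem 2 proves this behavior for the liquid layer and gives the profile.

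\section{Conclusions}

We have shown that a thin liquid layer on an attracting core, with Bond number above $1/3$, carries exact rotating lumps. They are governed by a KP-I equation with a harmonic trap, and near the critical speed they become bright NLS solitons with a Gaussian polar profile. On a thin, purely capillary layer, small rotating waves cannot concentrate at a point. For small, steadily rotating waves, the lumps conjectured in \cite{cl} are therefore absent from the original model and present once the attraction of the core is included.

Our results concern steady waves only. We have not proved uniqueness or stability of the lumps, justified a time-dependent envelope equation, or treated $\beta\le1/3$. The quantization of these waves and their relevance to nuclear spectra also remain open.

\end{document}
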